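\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\disc}{disc}

\title[Counting oriented spanning trees: a short proof]{A short proof of the counting theorem for oriented spanning trees in dense digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an $n$-vertex digraph of minimum semidegree at least $(\frac12+\eps)n$, and let $h(G)$ be the largest entropy of a perfect fractional matching of~$G$. Joos and Schrodt proved that $G$ contains at least $|\Aut(T)|^{-1}2^{h(G)-n\log e-o(n)}$ copies of every oriented $n$-vertex tree $T$ of maximum degree at most $e^{o(\sqrt{\log n})}$. We give a short and self-contained proof, which also allows maximum degree $n^{o(1)}$. It embeds almost all of $T$ greedily at random, using one fixed edge weighting, and adds the remaining vertices by switchings.
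\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem, minimum degree $\frac n2$ forces a Hamilton cycle in a graph on $n\geq3$ vertices. Cuckler and Kahn~\cite{CK} showed that it even forces $(\frac12-o(1))^nn!$ of them, about as many as one expects in a random graph of density~$\frac12$. A slightly larger minimum degree forces other spanning trees besides the path. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} proved that $(\frac12+\eps)n$ suffices for all trees of maximum degree $o(n/\log n)$, and Kathapurkar and Montgomery~\cite{KM} proved the same for oriented trees in digraphs. This paper concerns the number of copies of such a tree.

The \emph{minimum semidegree} $\delta^0(G)$ of a digraph $G$ is the least of all its in- and out-degrees. We call $G$ an \emph{$(n,\eps)$-digraph} if it has $n$ vertices and $\delta^0(G)\geq(\frac12+\eps)n$. A \emph{perfect fractional matching} of $G$ is a function $\bx\colon E(G)\to\bR_{\geq0}$ such that at every vertex the outgoing edges have total weight~$1$, and so do the incoming edges. Its \emph{entropy} is $h(\bx):=\sum_e\bx_e\log\frac1{\bx_e}$, where $\log=\log_2$, and $h(G)$ is the maximum of $h(\bx)$ over all such~$\bx$.

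\begin{theorem}[Joos and Schrodt {\cite[Theorem~1.5]{JS}}]\label{thm:JS}
Fix $\eps>0$. Every $(n,\eps)$-digraph $G$ contains at least $|\Aut(T)|^{-1}2^{h(G)-n\log e-o(n)}$ copies of every oriented $n$-vertex tree $T$ with $\Delta(T)\leq e^{o(\sqrt{\log n})}$.
\end{theorem}

Their proof develops the method of Cuckler and Kahn, as does recent work of Joos and Xie~\cite{JX} on tight Hamilton cycles. It first constructs an evenly spread fractional matching of nearly maximal entropy. It then embeds $T$ in small pieces, rebuilding the matching after each piece and tracking the losses in entropy and evenness. The last piece is embedded with an absorption theorem from~\cite{KM}.

We show that none of this rebuilding is needed, and we prove the following slightly stronger statement directly. An \emph{embedding} of $T$ into $G$ is an injection $V(T)\to V(G)$ that maps edges to edges and preserves their directions.

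\begin{theorem}\label{thm:main}
For all $\eps,\eta>0$ there are $\gamma>0$ and $n_0$ such that the following holds for $n\geq n_0$. If $G$ is an $(n,\eps)$-digraph and $T$ is an oriented $n$-vertex tree with $\Delta(T)\leq n^\gamma$, then there are at least $2^{h(G)-n\log e-\eta n}$ embeddings of $T$ into~$G$.
\end{theorem}

Each copy of $T$ arises from exactly $|\Aut(T)|$ embeddings. Thus Theorem~\ref{thm:main} implies Theorem~\ref{thm:JS}, even for $\Delta(T)\leq n^{o(1)}$. The other two counting results of~\cite{JS} follow as they do there. For an undirected graph, replace each edge by two opposite edges and orient $T$ arbitrarily. For the explicit bound $|\Aut(T)|^{-1}(\frac12-o(1))^nn!$, use that $h(G)\geq n\log\delta^0(G)$ whenever $\delta^0(G)\geq\frac n2$ \cite[Theorem~3.1]{CK}.

Our proof uses only Hall's theorem, Lagrange multipliers and Azuma's inequality, but it owes several ideas to earlier work. Guiding a random embedding by a fractional matching is due to Cuckler and Kahn, and for trees to Joos and Schrodt. Like the latter, who build on~\cite{JKKO}, we obtain concentration by cutting $T$ into subtrees and ignoring the vertices near their roots. Kwan, Safavi and Wang~\cite{KSW} count hypergraph matchings with a weighted random greedy process, and Sudakov and Vondr\'ak~\cite{SV} embed trees by self-avoiding tree-indexed random walks. The product form in Lemma~\ref{lem:scaling} is the matrix scaling of Sinkhorn and Knopp~\cite{SK}, and an upper bound of the same kind on the scaled entries was used by Huber and Law~\cite{HL}. We control errors as in the Gr\"onwall-type proof of Wormald's differential equation method~\cite{W}. The switching in the last step is the absorbing move of~\cite{BHKMPP} and~\cite{KM}. What we add is the observation that the original weights can guide the whole embedding of a tree, and that the same random process supplies the switchings.

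Section~\ref{sec:sketch} sketches the argument and Section~\ref{sec:prelim} collects three standard facts. We describe the matching of maximum entropy in Section~\ref{sec:matching}, analyse the random embedding in Section~\ref{sec:random}, and deduce Theorem~\ref{thm:main} in Section~\ref{sec:count}.

\section{Proof sketch}\label{sec:sketch}

The matching $\bx$ of maximum entropy already has all its weights of order $\frac1n$. We embed $T$ one vertex at a time, sending each vertex to an unused neighbour of its parent's image with probability proportional to the weight of the joining edge. We stop when a small proportion of $G$ is left.

Suppose that the unused set looks random, up to a small error. Then $\bx$ restricted to this set is nearly a multiple of a doubly stochastic matrix. Hence, a few generations further down the tree, the images are nearly uniform on this set, with an error of the same order. Removing such vertices keeps the set random-looking, and the error grows only by a constant factor over the whole process. Consequently we can compute the probability of each typical outcome, and this gives a lower bound on the number of outcomes.

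Each remaining vertex of $T$ takes over the image of an embedded vertex of degree at most two, which in turn moves to an unused vertex of~$G$. This costs a constant factor for each remaining vertex, which is negligible in total.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Digraphs have no loops and at most one edge in each direction between two vertices. We write $N^+(u)$ and $N^-(u)$ for the out- and in-neighbourhood of~$u$, and $\Delta(T)$ for the maximum degree of the tree underlying~$T$. For a real function $f$ on $V(G)$, its mean is denoted by~$\bar f$. We write $a=b\pm c$ for $|a-b|\leq c$. In a hierarchy such as $a\ll b\ll c$, each constant is sufficiently small in terms of those to its right.

\subsection{Markov chains}
Let $\|\mu-\nu\|:=\frac12\sum_v|\mu(v)-\nu(v)|$ be the total variation distance of two probability distributions on a finite set. We use the classical contraction argument of Doeblin and Dobrushin.

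\begin{lemma}\label{lem:contract}
If a stochastic matrix $P$ satisfies $\sum_v\min\{P(u,v),P(u',v)\}\geq c$ for all $u,u'$, then $\|\mu P-\nu P\|\leq(1-c)\|\mu-\nu\|$ for all distributions $\mu,\nu$.
\end{lemma}

\begin{proof}
Couple samples from $\mu$ and $\nu$ so that they differ with probability $\|\mu-\nu\|$. If they agree, let them take the same step according to~$P$. Otherwise couple their steps so that they agree afterwards with probability at least~$c$.
\end{proof}

\subsection{Azuma's inequality}
We use the following form of this inequality.

\begin{lemma}[Azuma~\cite{A}]\label{lem:azuma}
Let $X_1,\ldots,X_k$ be discrete random variables, and let $Y_j$ be a function of $X_1,\ldots,X_j$ with $|Y_j|\leq c_j$. Then, for all $a>0$,
\[
\pr\bigg[\Big|\sum_{j=1}^k\big(Y_j-\ex[Y_j\mid X_1,\ldots,X_{j-1}]\big)\Big|\geq a\bigg]\leq2\exp\bigg(-\frac{a^2}{8\sum_jc_j^2}\bigg).
\]
\end{lemma}

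\subsection{Tree decomposition}
In a rooted tree, the words parent, child and descendant refer to the root and not to the directions of the edges. Every vertex counts as its own descendant.

\begin{lemma}\label{lem:blocks}
The vertex set of a rooted tree $T$ on $n\geq2$ vertices can be partitioned into at most $\sqrt n+1$ \emph{blocks} $B_1,B_2,\ldots$ such that each block spans a subtree on at most $2\Delta(T)\sqrt n$ vertices, and no vertex lies in an earlier block than its parent.
\end{lemma}

\begin{proof}
While at least $\sqrt n$ vertices remain, take a deepest vertex with at least $\sqrt n$ remaining descendants, and remove these descendants as a block. This block has at most $1+\Delta(T)\sqrt n$ vertices. Any vertices left at the end form one more block. List the blocks in reverse order.
\end{proof}

\section{Perfect fractional matchings of maximum entropy}\label{sec:matching}

The following lemma provides the only edge weighting that we use.

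\begin{lemma}\label{lem:scaling}
Let $G$ be an $(n,\eps)$-digraph. There are functions $\alpha,\beta\colon V(G)\to\bR$, of absolute value at most $\frac12\log\frac1{2\eps}$, such that $\bx_{uv}:=\frac1n2^{\alpha(u)+\beta(v)}$ for $uv\in E(G)$ defines a perfect fractional matching, and
\begin{equation}\label{eq:entropy}
0\leq n(\bar\alpha+\bar\beta)=n\log n-h(G).
\end{equation}
\end{lemma}

\begin{proof}
Consider the bipartite graph on two copies of $V(G)$ that joins $u$ on the left to $v$ on the right if $uv\in E(G)$. Deleting the ends of any edge $e$ leaves minimum degree at least $\frac{n-1}2$. By Hall's theorem, $G$ therefore has a $\{0,1\}$-valued perfect fractional matching $\by$ with $\by_e=1$.

Let $\bx$ have maximum entropy. If $\bx_e=0$, then concavity in the other coordinates gives $h((1-s)\bx+s\by)\geq(1-s)h(\bx)+s\log\frac1s$, which exceeds $h(\bx)$ for small $s>0$. So all weights are positive. By Lagrange multipliers, there are positive numbers $a_u,b_v$ with $\bx_{uv}=a_ub_v$ for all edges~$uv$.

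Let $u,v$ be any vertices, and put $S:=N^-(v)$ and $R:=N^+(u)$. The edges starting in $S$ have total weight $|S|$, and those ending outside $R$ have total weight $n-|R|$. So the edges from $S$ to $R$ have total weight at least $|S|+|R|-n\geq2\eps n$, and
\[
1=\Big(\sum_{v'\in R}a_ub_{v'}\Big)\Big(\sum_{u'\in S}a_{u'}b_v\Big)=a_ub_v\sum_{u'\in S,\,v'\in R}a_{u'}b_{v'}\geq2\eps n\,a_ub_v.
\]
After multiplying all $a_u$ and dividing all $b_v$ by a suitable constant, we may thus assume that all these numbers are at most $M:=(2\eps n)^{-1/2}$. As the out-weight and the in-weight of each vertex are~$1$, they are also at least $1/(nM)$. Hence $\alpha(u):=\log(\sqrt n\,a_u)$ and $\beta(v):=\log(\sqrt n\,b_v)$ satisfy the required bound. Finally,
\[
h(G)=\sum_{uv\in E(G)}\bx_{uv}\big(\log n-\alpha(u)-\beta(v)\big)=n\log n-n(\bar\alpha+\bar\beta),
\]
and $h(G)\leq n\log n$ since the edges leaving any one vertex contribute at most $\log n$.
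\end{proof}

\section{Random greedy embeddings are well-behaved}\label{sec:random}

In this section we define the random embedding and establish the three properties needed for counting (Lemma~\ref{lem:good}). From now on, suppose that
\[
\tfrac1n\ll\gamma\ll\tfrac1\ell\ll\xi\ll\rho\ll\eps,\eta,
\]
where $\ell$ is an integer, and let $G$ and $T$ be as in Theorem~\ref{thm:main}. \emph{All constants implicit in $O(\cdot)$ depend only on $\eps$ and~$\rho$.}

Write $V:=V(G)$ and take $\alpha,\beta$ from Lemma~\ref{lem:scaling}. Let $W^+(u,v):=2^{\alpha(u)+\beta(v)}$ if $uv\in E(G)$ and $W^+(u,v):=0$ otherwise, and let $W^-(u,v):=W^+(v,u)$. For $*\in\{+,-\}$, the function $W^*(u,\cdot)$ has mean~$1$, takes values in $[2\eps,\frac1{2\eps}]$ on $N^*(u)$, and vanishes elsewhere. For nonempty $U\subseteq V$, define a stochastic $V\times V$ matrix, with all rows supported on $U$, by
\[
P_U^*(u,v):=\frac{W^*(u,v)}{\sum_{v'\in U}W^*(u,v')}\qquad(u\in V,\ v\in U).
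\]
If the denominator is zero, let the row be uniform on $U$ instead.

Root $T$ arbitrarily and take the blocks from Lemma~\ref{lem:blocks}. Each has at most $n^{3/4}$ vertices. List $V(T)$ block by block as $t_1,\ldots,t_n$, with parents before children, and let $T_i$ be the subtree on $t_1,\ldots,t_i$. Let $k$ be maximal such that $m:=|B_1|+\ldots+|B_k|\leq(1-\rho)n$. Then $\rho n\leq n-m\leq2\rho n$. For a vertex $t$ with parent $p(t)$, let $\sigma(t):=+$ if their edge points to~$t$, and $\sigma(t):=-$ otherwise.

We construct a random injection $\varphi\colon V(T_m)\to V$ as follows.
\begin{quote}
Choose $\varphi(t_1)$ uniformly from $V$. For $t=t_2,\ldots,t_m$ in turn, choose $\varphi(t)$ according to $P_U^{\sigma(t)}(\varphi(p(t)),\cdot)$, where $U$ is the current set of unused vertices.
\end{quote}
Let $U_j:=V\setminus\varphi(B_1\cup\ldots\cup B_{j-1})$ for $1\leq j\leq k+1$, and let $\ex_j$ denote expectation conditional on the restriction of $\varphi$ to $B_1\cup\ldots\cup B_{j-1}$.

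To measure how random a set looks, let $\cF$ consist of $\alpha$, $\beta$, all functions $W^*(u,\cdot)$, and the indicator functions of all sets $N^*(u)$. These $4n+2$ functions have absolute value at most $\frac1\eps$. Put
\[
\disc(U):=\max_{f\in\cF}\Big|\sum_{v\in U}(f(v)-\bar f)\Big|\qquad\text{and}\qquad D_j:=\disc(U_j).
\]
In particular, for all $u$ and $*$,
\begin{equation}\label{eq:rows}
\sum_{v\in U}W^*(u,v)=|U|\pm\disc(U).
\end{equation}
We call $U$ \emph{balanced} if $|U|\geq\rho n$ and $\disc(U)\leq\eps\rho n/2$. In that case the sum in~\eqref{eq:rows} lies between $|U|/2$ and $2|U|$, and every neighbourhood contains at least $(\frac12+\frac\eps2)|U|$ vertices of~$U$. So for balanced $U$, all $u,w\in V$ and all $*,\circ\in\{+,-\}$,
\begin{equation}\label{eq:balanced}
\frac{\eps}{|U|}\leq P_U^*(u,v)\leq\frac1{\eps|U|}\ \text{ for }v\in N^*(u)\cap U,\qquad\text{and}\qquad|N^*(u)\cap N^\circ(w)\cap U|\geq\eps|U|.
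\end{equation}

We call a vertex of $T$ \emph{deep} if its $\ell$ nearest proper ancestors exist and lie in its own block. At most $(\sqrt n+1)(\ell+1)n^{\gamma\ell}\leq\xi n$ vertices are within distance $\ell$ of the top vertex of their block. Therefore
\begin{equation}\label{eq:deep}
\parbox{0.8\textwidth}{all but at most $\xi n$ vertices of $T$ are deep, and all but at most $\xi n$ edges of $T$ join two deep vertices of the same block.}
\end{equation}

The next lemma is the main step. It says that the bias of a deep vertex is at most proportional to the current discrepancy, apart from a small additive error.

\begin{lemma}\label{lem:mix}
If $j\leq k$, $t\in B_j$ is deep and $f\in\cF$, then $\ex_j[f(\varphi(t))]=\bar f+O(\xi+D_j/n)$.
\end{lemma}

\begin{proof}
Fix the images of the earlier blocks, and write $U:=U_j$ and $\theta:=\xi+D_j/n$. We may assume that $U$ is balanced, since otherwise $\theta\geq\eps\rho/2$ and the claim is trivial. Let $\nu$ be the uniform distribution on~$U$, and let $\mu_s$ be the conditional distribution of $\varphi(s)$ for $s\in B_j$. Suppose that $s$ and its parent $p$ both lie in $B_j$, and put $*:=\sigma(s)$ and $P:=P_U^*$. We make three observations.

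First, given all earlier choices, $\varphi(s)$ has the distribution $P(\varphi(p),\cdot)$ conditioned on avoiding the at most $n^{3/4}$ vertices already used for~$B_j$. By~\eqref{eq:balanced}, these have total probability at most~$\xi$. Hence $\|\mu_s-\mu_pP\|\leq\xi$.

Second, by~\eqref{eq:balanced} any two rows of $P$ are both at least $\eps/|U|$ in at least $\eps|U|$ columns. So Lemma~\ref{lem:contract} gives $\|\mu_pP-\nu P\|\leq(1-\eps^2)\|\mu_p-\nu\|$.

Third, we apply~\eqref{eq:rows} with both signs to see that, for every $v\in U$,
\[
(\nu P)(v)=\frac{1+O(\theta)}{|U|^2}\sum_{u\in U}W^*(u,v)=\frac{1+O(\theta)}{|U|}.
\]
Hence $\|\nu P-\nu\|=O(\theta)$.

Adding the three estimates yields $\|\mu_s-\nu\|\leq(1-\eps^2)\|\mu_p-\nu\|+O(\theta)$. We apply this along the last $\ell$ edges of the path from the root to~$t$. The errors form a geometric series, so $\|\mu_t-\nu\|\leq(1-\eps^2)^\ell+O(\theta)=O(\theta)$. Finally, $|f|\leq\frac1\eps$ and the mean of $f$ under $\nu$ is $\bar f\pm D_j/|U|=\bar f+O(\theta)$.
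\end{proof}

We now single out the vertices that will be used for switching. Let $Z$ be the set of vertices of $T_m$ that have degree at most two in $T$ and lie in the same block as all their neighbours in~$T$. More than $\frac n2$ vertices of $T$ have degree at most two, and at most $\sqrt n$ edges join different blocks. Thus $|Z|\geq\frac n2-2\rho n-2\sqrt n\geq\frac n3$.

\begin{defin}\label{def:switch}
Let $\psi\colon V(T_i)\to V$ with $i\geq m$, let $u,w\in V$ and let $*\in\{+,-\}$. A vertex $z\in Z$ is \emph{$(u,*,w)$-switchable} for $\psi$ if $\psi(z)\in N^*(u)$ and $\psi$ maps the out-neighbours of $z$ into $N^+(w)$ and the in-neighbours of $z$ into $N^-(w)$.
\end{defin}

\begin{lemma}\label{lem:good}
With probability at least $\frac12$, the following hold.
\begin{enumerate}[label=\normalfont(\roman*)]
\item Throughout the process, the set $U$ of unused vertices satisfies $\disc(U)=O(\xi n)$. In particular, it stays balanced and $\varphi$ is an embedding of~$T_m$.
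\item $\sum_{st\in E(T_m)}\big(\alpha(\varphi(s))+\beta(\varphi(t))\big)=(m-1)(\bar\alpha+\bar\beta)+O(\xi n)$.
\item For every triple $(u,*,w)$, at least $\eps^6n/4$ vertices are $(u,*,w)$-switchable for~$\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We consider the following sequences $(Y_j)_{j\leq k}$ of random variables.
\begin{enumerate}[label=\normalfont(\alph*)]
\item For each $f\in\cF$, let $Y_j:=\sum_{t\in B_j}f(\varphi(t))$.
\item Let $Y_j$ be the part of the sum in (ii) that comes from the edges joining a vertex of $B_j$ to its parent.
\item For each triple $(u,*,w)$, let $Y_j$ count the $(u,*,w)$-switchable vertices in $Z\cap B_j$.
\end{enumerate}
In each case $Y_j$ is determined by the images of the first $j$ blocks, and $|Y_j|\leq|B_j|/\eps$. There are at most $3n^2$ sequences, and $\sum_j|B_j|^2\leq n^{7/4}$. By Lemma~\ref{lem:azuma} and a union bound, with probability at least $1-6n^3\exp(-\eps^2\xi^2n^{1/4}/8)\geq\frac12$ all sequences satisfy
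\begin{equation}\label{eq:conc}
\sum_{j\leq J}Y_j=\sum_{j\leq J}\ex_j[Y_j]\pm\xi n\qquad\text{for all }J\leq k.
\end{equation}
We fix an outcome satisfying~\eqref{eq:conc} and verify (i)--(iii).

For a sequence of type (a), we have $\sum_{v\in U_{J+1}}(f(v)-\bar f)=-\sum_{j\leq J}(Y_j-|B_j|\bar f)$. So \eqref{eq:conc}, \eqref{eq:deep} and Lemma~\ref{lem:mix} give a constant $C=C(\eps,\rho)$ such that
\[
D_{J+1}\leq R_J:=C\xi n+\frac Cn\sum_{j\leq J}|B_j|D_j\qquad\text{for }0\leq J\leq k.
\]
As $D_J\leq R_{J-1}$, we have $R_J\leq(1+C|B_J|/n)R_{J-1}$. Hence $D_{J+1}\leq e^CR_0=O(\xi n)$. Removing at most $n^{3/4}$ vertices changes the discrepancy by at most $2n^{3/4}/\eps\leq\xi n$. Thus every unused set that can arise from $U_j$ while $B_j$ is embedded has discrepancy $O(\xi n)$, and is balanced because $\xi\ll\rho,\eps$. This proves~(i).

As $D_j=O(\xi n)$ for all $j$, Lemma~\ref{lem:mix} and~\eqref{eq:deep} show that the sequence of type (b) satisfies $\sum_{j\leq k}\ex_j[Y_j]=(m-1)(\bar\alpha+\bar\beta)+O(\xi n)$. Now (ii) follows from~\eqref{eq:conc}.

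Finally, a vertex $z\in Z\cap B_j$ is $(u,*,w)$-switchable if each of at most three vertices of $B_j$ lands in a prescribed neighbourhood. Whatever has happened earlier in $B_j$, the unused set is balanced, so each of them does so with conditional probability at least $\eps^2$ by~\eqref{eq:balanced}. (For the root this probability is at least~$\frac12$.) Hence a sequence of type (c) satisfies $\ex_j[Y_j]\geq\eps^6|Z\cap B_j|$. By~\eqref{eq:conc}, there are at least $\eps^6n/3-\xi n\geq\eps^6n/4$ switchable vertices.
\end{proof}

\section{Counting trees}\label{sec:count}

We first count embeddings of $T_m$ and then extend them one vertex at a time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa:=\eps^6/8$. For $m\leq i\leq n$, let $\Psi_i$ be the set of embeddings of $T_i$ into $G$ that have at least $2\kappa n-3(i-m)$ switchable vertices for every triple $(u,*,w)$. This number is at least $2\kappa n-6\rho n\geq\kappa n$.

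Let $\varphi$ be an outcome with the properties in Lemma~\ref{lem:good}. Then $\varphi\in\Psi_m$. By~(i) and~\eqref{eq:rows}, the denominator in the choice of $\varphi(t_i)$ is $(1+O(\xi))(n-i+1)$. So by (ii) and~\eqref{eq:entropy}, the probability of this outcome is
\[
\frac1n\prod_{i=2}^m\frac{W^{\sigma(t_i)}\big(\varphi(p(t_i)),\varphi(t_i)\big)}{(1+O(\xi))(n-i+1)}
=\frac{(n-m)!}{n!}\,2^{(m-1)(\bar\alpha+\bar\beta)+O(\xi n)}
\leq\frac{(n-m)!}{n!}\,2^{n\log n-h(G)+O(\xi n)}.
\]
These outcomes have total probability at least $\frac12$, and $n!\geq(n/e)^n$. Therefore
\begin{equation}\label{eq:start}
(n-m)!\,|\Psi_m|\geq2^{h(G)-n\log e-O(\xi n)}.
\end{equation}

Now let $m\leq i<n$ and $\psi\in\Psi_i$, and write $t:=t_{i+1}$. Choose one of the $n-i$ vertices $w\in V$ not used by~$\psi$, and then one of the at least $\kappa n$ vertices $z$ that are $(\psi(p(t)),\sigma(t),w)$-switchable for~$\psi$. Note that $z\neq p(t)$, since all neighbours of $z$ lie in~$T_m$. Define $\psi'$ by
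\[
\psi'(t):=\psi(z),\qquad\psi'(z):=w,\qquad\psi'(s):=\psi(s)\ \text{ for all other }s\in V(T_i).
\]
By Definition~\ref{def:switch}, $\psi'$ is an embedding of $T_{i+1}$. For any triple, only $z$ and its at most two neighbours can cease to be switchable, so $\psi'\in\Psi_{i+1}$. Moreover, $\psi'$ and $z$ determine $\psi$ and~$w$. Thus $n|\Psi_{i+1}|\geq(n-i)\,\kappa n\,|\Psi_i|$.

Multiplying these inequalities and using~\eqref{eq:start}, we obtain
\[
|\Psi_n|\geq\kappa^{n-m}(n-m)!\,|\Psi_m|\geq\kappa^{2\rho n}\,2^{h(G)-n\log e-O(\xi n)}\geq2^{h(G)-n\log e-\eta n},
\]
where the last step holds because $\xi\ll\rho\ll\eps,\eta$.
\end{proof}

\section{Conclusion}

The bound on $\Delta(T)$ entered only through the size of the blocks and through~\eqref{eq:deep}. Since $\gamma$ depends on $\eta$, our argument gives an error term $o(n)$ for $\Delta(T)\leq n^{o(1)}$, but not for a fixed power of~$n$. In particular, it does not answer the question of Joos and Schrodt about trees of maximum degree $o(n/\log n)$.

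They also asked for a matching upper bound. Beke, Bo\v{s}kovi\'c, Kam\v{c}ev and Wang~\cite{BBKW} recently proved that an $n$-vertex tree has at most $(d/e)^ne^{o_d(1)n}$ embeddings into an $n$-vertex graph of maximum degree~$d$. Together with Theorem~\ref{thm:main}, this shows that a $d$-regular graph with $d\geq(\frac12+\eps)n$ admits $(d/e)^ne^{o(n)}$ embeddings of every $n$-vertex tree of maximum degree $n^{o(1)}$.

\end{document}
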